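# Throughput optimality and its limits in multi-commodity dynamical flow networks under aggregate distributed routing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study multi-commodity dynamical flow networks whose routing policies are memoryless, local, and observe only aggregate link densities. We prove that throughput optimality is achievable. An explicit monotone distributed policy, with no knowledge of inflows or remote capacities, keeps all trajectories bounded on every network whenever the inflows are strictly feasible. A FIFO variant makes every trajectory converge to an equilibrium. We then establish three limits. First, with two commodities, no policy of this kind guarantees a globally attractive equilibrium, even at arbitrarily low load. Second, under measurement errors, buffers doubly exponential in the size of the system are necessary and sufficient. Third, every monotone policy can lose almost half of the throughput under an arbitrarily slight overload. The proofs use nested invariant boxes and a fixed point argument.

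## I. Introduction

Infrastructure networks carry particles with different destinations, while their sensors often count particles without telling them apart. A loop detector reports how full a road is, but not where the vehicles are going. It is therefore natural to ask how much of the capacity of a network can be used by controllers that see only such counts.

For a single commodity, Como, Lovisari, and Savla [1] gave a complete answer. Under their strongly monotone distributed routing policies, the network has a globally asymptotically stable equilibrium whenever the inflow is strictly feasible. Otherwise it attains the maximum possible throughput. They proposed as future work the multi-commodity case in which only aggregates over the commodities are observed. In that case the dynamics no longer preserve order, and cuts no longer describe the capacity region. Moreover, a congested link does not reveal which commodity should avoid it.

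In this paper we determine which of the single-commodity guarantees extend to that setting.

- **Throughput optimality extends** (Theorem 1). One explicit monotone policy stabilizes every strictly feasible inflow, for any number of commodities and any topology, cycles included.
- **Global stability does not extend, for any policy** (Theorem 2). To guarantee it, a junction that splits $K$ commodities among $d$ links needs $K(d-1)$ real signals. Aggregate feedback supplies $d$.
- **The buffers must be very large** (Theorem 3). For a state of dimension $n$ and noisy measurements, the required size is between $\exp\exp(\Omega(n))$ and $\exp\exp(O(n\log n))$.
- **Optimality in overload fails for every monotone policy** (Theorem 4).

Our policies thus settle a question of feasibility and are not proposed for deployment. Theorem 3 shows that every policy with the same information needs comparably large buffers in the worst case.

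The construction lets the order of magnitude of a density select a routing table from a dense list. At the magnitudes where the table suits the inflows, a box in the state space is invariant. Searching a dense list is the idea of Mårtensson's universal adaptive stabilizer [2], and our list is Halton's sequence [3]. Unlike the controller of [2], ours has no internal state and no common index, since different links read different entries of the list at the same time. The boxes are those of max-separable Lyapunov functions for positive linear systems [4]. The convergence proof adapts Bramson's entropy function [5]. Theorem 2 is in the tradition of message-space lower bounds [6] and of degree arguments for dissipative systems [7].

Back-pressure routing [8] is throughput optimal for many commodities, but it observes one queue per commodity. The schemes of [9]–[11] dispense with per-commodity information by taking the routes or turning ratios as given. The adaptive routing scheme of [12] keeps per-destination counters, and that of [13] computes routes from a global vector of virtual queues.

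Within dynamical flow networks, the closest work is by Nilsson, Como, and Lovisari [14]. For local multi-commodity routing on acyclic networks, they give a sufficient condition for stability and show that equilibria can be arbitrarily fragile. Sufficient conditions allowing cycles appear in [15]. Local stability of free-flow equilibria is proved in [16], and centralized optimal control is treated in [17]. We know of no earlier throughput-optimal routing policy that is memoryless, local, and based on aggregates alone.

Sec. II gives an example and Sec. III the model. The results are stated in Sec. IV and proved in Sec. V. Sec. VI concludes.

Throughout, $\|\cdot\|$ is the $l_1$-norm, and vector inequalities hold entrywise. A network $\mathcal G=(\mathcal V,\mathcal E,C)$ is a finite directed multigraph without self-loops, with capacities $0<C_e<\infty$. Link $e$ has tail $\sigma_e$ and head $\tau_e$. The set of links leaving node $v$ is $\mathcal E_v^+$, and $\mathcal E_e:=\{e\}\cup\mathcal E^+_{\tau_e}$.

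## II. A motivating example

The following *junction network* $\mathcal J(K,d)$ is used in all our lower bounds. An origin $o$ is joined to nodes $v_1,\dots,v_d$ by $d$ links, called *branches*. Each $v_j$ is joined to each of the destinations $t_1,\dots,t_K$ by an *exit* $(j,k)$. Commodity $k$ enters at $o$ at unit rate and must reach $t_k$. The only routing decision is the *table* $\pi=(\pi^k_j)$, where $\pi_j^k$ is the fraction of commodity $k$ sent to branch $j$. Tables form a product $P$ of $K$ simplices, of dimension $K(d-1)$.

Take $K=d=2$. Give exits $(1,2)$ and $(2,1)$ a small capacity $\eta$, and all other links a very large one. Sending commodity $k$ to branch $k$ leaves the network almost idle. Suppose instead that both commodities are split by the same rule, such as the logit rule of [1]. Then the flow sent towards the two narrow exits is $\pi_2^1+\pi_1^2=1$. The throughput is at most $1+2\eta$, against an inflow of $2$.

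The commodities must therefore be treated differently. But the origin does not know which exits are narrow, and it sees only two aggregate densities.

Monotonicity prescribes how the table reacts when one density grows and the other does not. It leaves the table free to change when both grow together. We use this freedom. As congestion builds up, the origin passes through a list of tables, and the growth stops at a suitable one. The difficulty is to make this work in a general network, where links are congested to different degrees and cannot agree on a table.

## III. Multi-commodity dynamical flow networks with aggregate feedback

Each commodity $k\in\{1,\dots,K\}$ has a set of destinations $\mathcal D^k$ and a set of usable links $\mathcal E^k$, none of which leaves $\mathcal D^k$. Every link is usable by some commodity. Let $\mathcal V^k$ be the set of tails of links in $\mathcal E^k$. Let $\mathcal E_v^{k+}$ and $\mathcal E_v^{k-}$ be the links of $\mathcal E^k$ leaving and entering $v$. Put $\mathcal I:=\{(e,k):e\in\mathcal E^k\}$ and $n:=|\mathcal I|$.

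**Assumption 1.** From the head of every link in $\mathcal E^k$, the set $\mathcal D^k$ can be reached by a possibly empty path in $\mathcal E^k$.

Commodity $k$ enters at $v\in\mathcal V^k$ at rate $\lambda_v^k\ge0$. A *static flow* is a vector $x\in\mathbb R_+^{\mathcal I}$ such that
$$\sum_{j\in\mathcal E_v^{k+}}x_j^k=\lambda_v^k+\sum_{e\in\mathcal E_v^{k-}}x_e^k\qquad\text{for all }k\text{ and }v\in\mathcal V^k .$$
The *load* $\ell(\lambda)$ is the minimum of $\max_e\sum_kx_e^k/C_e$ over all static flows.

The state is $\rho=(\rho_e^k)\in\mathbb R_+^{\mathcal I}$, and $\rho_e:=\sum_k\rho_e^k$ is the *aggregate density* of link $e$. Buffers are infinite. Commodity $k$ leaves link $e$ at rate $\rho_e^ku_e^k$, where $u_e^k\ge0$ is its *speed*. It exits the network if $\tau_e\in\mathcal D^k$, and is otherwise split among the next links. With $v=\sigma_j$, mass conservation gives
$$\dot\rho_j^k=\lambda_v^k\pi_{vj}^k+\sum_{e\in\mathcal E_v^{k-}}\rho_e^ku_e^k\pi_{ej}^k-\rho_j^ku_j^k,\tag{1}$$
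where $(\pi^k_{vj})_j$ and $(\pi^k_{ej})_j$ are probability vectors on $\mathcal E_v^{k+}$.

**Definition 1.** An *aggregate distributed policy* specifies $u_e^k$ and $\pi_{ej}^k$ as locally Lipschitz functions of $(\rho_h)_{h\in\mathcal E_e}$, and $\pi_{vj}^k$ as a locally Lipschitz function of $(\rho_h)_{h\in\mathcal E_v^+}$, with $\rho_eu_e^k\le C_e$. It is *oblivious* if it does not depend on $\lambda$, and depends on the capacities only through a continuous dependence of $u_e^k$ on $C_e$.

The total outflow of link $e$ is then at most $C_e$. Obliviousness is the requirement behind resilience in [1]: the routing rule stays the same when capacities elsewhere are perturbed.

**Definition 2.** An aggregate distributed policy is *monotone* if, for every $k$:

- $\rho_eu_e^k\pi_{ej}^k$ and $\pi^k_{vj}$ are nondecreasing in every aggregate density other than $\rho_j$;
- $\rho_eu_e^k$ is nondecreasing in $\rho_e$ and nonincreasing in the downstream densities.

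It is *FIFO* if $u_e^k$ does not depend on $k$.

These are the monotonicity conditions of [1], imposed on each commodity. FIFO is meant as in the cell transmission model: all the traffic on a link is slowed by the same factor.

Since $\|\rho\|$ grows at rate at most $\sum_{k,v}\lambda_v^k$, solutions exist for all $t\ge0$. Along a bounded trajectory, each commodity is delivered at a long-run rate equal to its inflow. Moreover, the time-averaged link outflows accumulate at a static flow within capacity, so $\ell(\lambda)\le1$. We call an oblivious policy *throughput optimal* if all trajectories are bounded for all $C$ and $\lambda$ with $\ell(\lambda)<1$.

We now define our two policies. For $m\ge2$, let $S_m:=(m!)^3$, and define the *plateaus*
$$J_2:=[0,16],\qquad J_m:=[S_m/m,\;mS_m]\quad(m\ge3).$$
They are disjoint. The closed intervals between consecutive plateaus are the *gaps*. Given numbers $r(m)\in[1/m,1]$, the associated *staircase* equals $r(m)/S_m$ on $J_m$ and is affine on each gap. It is positive and Lipschitz. It is also nonincreasing, because $1/S_{m+1}<1/(mS_m)$.

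For a prime $p$ and an integer $m=\sum_im_ip^i$ written in base $p$, let $h_p(m):=\sum_im_ip^{-i-1}$. Label the pairs $(j,k)\in\mathcal I$ by distinct primes $p_j^k$, and define:

- $a_j^k$, the staircase with $r(m)=\max\{h_{p_j^k}(m),1/m\}$;
- $b$, the staircase with $r(m)=1/2$;
- $\psi(y)$, the smaller of $1$ and the distance from $y$ to the union of the gaps.

Put $A_v^k:=\sum_{h\in\mathcal E_v^{k+}}a_h^k(\rho_h)$ for $v\in\mathcal V^k$, and $A_v^k:=1$ for $v\in\mathcal D^k$. Both policies use the splits
$$\pi_{vj}^k=\pi_{ej}^k=\pi_j^k:=a_j^k(\rho_j)/A_{\sigma_j}^k .$$
Their speeds are, respectively,
$$u_e^k=\min\Big\{A_{\tau_e}^k,\ \frac{C_e}{1+\rho_e}\Big\},\tag{2}$$
$$u_e^k=\psi(\rho_e)\min\Big\{b\big(\max_{h\in\mathcal E_{\tau_e}^+}\rho_h\big),\ \frac{C_e}{1+\rho_e}\Big\},\tag{3}$$
where an empty maximum is $0$.

Both are oblivious aggregate distributed policies, and (3) is FIFO. Policy (2) is monotone, as one sees from
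$$\rho_eu_e^k\pi_j^k=\min\Big\{\rho_ea_j^k,\ \frac{C_e\rho_e}{1+\rho_e}\,\frac{a_j^k}{A_{\tau_e}^k}\Big\},\qquad \rho_eu_e^k=\min\Big\{\rho_eA^k_{\tau_e},\ \frac{C_e\rho_e}{1+\rho_e}\Big\}.$$
The function $a_j^k$ depends only on its label, so the design needs no map of the network.

## IV. Main results

We say that $y_e(t)\ge0$ is a *$\delta$-measurement* of $\rho_e(t)$ if it is measurable in $t$ and $|y_e-\rho_e|\le\delta(1+\rho_e)$.

**Theorem 1.** *Let Assumption 1 hold and let $\ell(\lambda)<1$.*

*(i) Under the monotone policy (2), and under the FIFO policy (3), every trajectory of (1) is bounded. Hence both policies are throughput optimal.*

*(ii) Suppose that every link of each $\mathcal E^k$ can be reached in $\mathcal E^k$ from a node with $\lambda_v^k>0$. Then, under (3), every trajectory converges to an equilibrium.*

*(iii) Claim (i) remains true if the inflows vary measurably in time below $\lambda$, the capacities vary measurably above $C$, and $a_j^k$, $b$, $\psi$ are evaluated at $\frac12$-measurements of the densities.*

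In (iii), the term $C_e/(1+\rho_e)$ is regarded as the physical speed limit of the link, and so involves the true density.

The lower bounds below concern $\mathcal J(K,d)$ and restrict only the table at the origin. The speeds may be any nonnegative functions of the full state and of all capacities that are locally Lipschitz in the state and satisfy $\sum_k\rho_e^ku_e^k\le C_e$.

### A. Global stability

Fix $\varepsilon\in(0,1)$. For $\theta\in P$, give the branches of $\mathcal J(K,d)$ capacity $K/\varepsilon$, and give exit $(j,k)$ capacity
$$C_{jk}=\frac1{2d}+\frac{\theta_j^k}{\varepsilon}.\tag{4}$$
Routing by the table $\theta$ shows that every such instance has load at most $\varepsilon$.

**Theorem 2.** *Let the table be $\pi=\Pi(y(\rho,\theta))$, where $\Pi:\mathbb R^\nu\to P$ is locally Lipschitz. Let the signal $y$ and the speeds be continuous in $(\rho,\theta)$ and locally Lipschitz in $\rho$. If $\nu<K(d-1)$, then:*

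*(i) for every $r$, there are an instance $\theta$ and a trajectory with $\|\rho(t)\|\ge r$ for all $t\ge0$;*

*(ii) some instance has no globally attractive equilibrium.*

*In particular, both claims hold for every oblivious aggregate distributed policy on $\mathcal J(2,3)$, a network with two commodities and nine links.*

For the last sentence, note that such a policy has $\nu=d=3<4$. Thus the limit in Theorem 1(ii) must in general depend on the initial state. Also, a lightly loaded network can retain an arbitrarily large backlog forever.

The threshold $K(d-1)$ is exact. With that many signals one can take $\pi=\theta$ and $u_e^k=C_e/(1+\rho_e)$. The branches then receive constant inflows below capacity, so they converge to a unique equilibrium, and so do the exits.

**Remark 1.** Unknown inflows have the same effect as unknown capacities. Fix all exit capacities at $1/(2d)+1/\varepsilon$, and let commodity $k$ also enter at $v_j$ at rate $(1-\theta_j^k)/\varepsilon$. The load stays below $1$ and the proof is unchanged. The proof also applies when each branch is a path of $l$ links, all observed by the origin. Hence looking $l$ links ahead does not help once $K(d-1)>ld$.

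### B. Buffer requirements

Let $\underline C:=\min_eC_e$ and $\Gamma:=\sum_eC_e$. For the lower bounds, take $\mathcal J(K,2)$, for which $n=4K$, with branch capacities $K/\varepsilon$. For $\omega\in\{1,2\}^K$, give exit $(\omega_k,k)$ capacity $1/\varepsilon$, and the other exit to $t_k$ capacity $1/(4K)$. These instances have load at most $\varepsilon$.

**Theorem 3.** *Let $\varepsilon\in(0,1)$, and let the network start empty.*

*(i) On any network satisfying Assumption 1, let $\ell(\lambda)\le1-\varepsilon$. Let $\Theta$ be the largest of $2$, $n$, $1/\varepsilon$, $1/\underline C$, $\Gamma$, and the labels $p_j^k$. Under (2) or (3), also with the disturbances of Theorem 1(iii),*
$$\sup_t\|\rho(t)\|\le\exp(\Theta^{28n}).$$

*(ii) On $\mathcal J(K,2)$, let the table be any fixed function of $\delta$-measurements of the two branch densities, with $0<\delta\le1/2$. If all aggregate densities stay at most $B$, for every $\omega$ and all such measurements, then*
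$$1+B\ge(1+\delta/2)^{2^{K/2}-1}.$$

*(iii) If instead the measurements are exact and the table is $L$-Lipschitz in the maximum norms, then $B\ge(2^{K/2}-1)/(3L)$.*

Take the first $n$ primes as labels, fix $\varepsilon$ and $\delta$, and let the capacities and their inverses be polynomial in $n$. Then the optimal worst-case buffer size under noisy measurements satisfies
$$\Omega(n)\le\log\log B\le O(n\log n).$$

### C. Overload behavior

The *throughput* is the lower limit, as $T\to\infty$, of the mass delivered by time $T$ divided by $T$. Let $0<\varepsilon<1/4$, and give the branches of $\mathcal J(K,2)$ capacity $(1-\varepsilon)K/2$. For $\omega\in\{1,2\}^K$, give exit $(\omega_k,k)$ capacity $1$, and the other exit to $t_k$ capacity $\varepsilon$.

**Theorem 4.** *Let $K>16/\varepsilon^4$. For every monotone oblivious aggregate distributed policy, there is an $\omega$ such that:*

- *the load satisfies $1<\ell\le(1+\varepsilon)/(1-\varepsilon)$;*
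- *the network can carry a total flow of $(1-\varepsilon)K$;*
- *the throughput from the empty state is at most $(\frac12+2\varepsilon)K$.*

## V. Proofs

### A. An invariance principle

Let $\ell(\lambda)\le1-\varepsilon$, and put $\eta:=\varepsilon\underline C/(2n)$ and $\beta:=\eta/\Gamma\le1/2$. We first build a flow with slack at every node and on every link.

**Lemma 1.** *There is $w\in\mathbb R^{\mathcal I}$ such that $w_e^k\ge\eta$, $\sum_kw_e^k\le C_e-n\eta$, and*
$$\lambda_v^k+\sum_{e\in\mathcal E_v^{k-}}w_e^k\le(1-\beta)W_v^k,\qquad W_v^k:=\sum_{j\in\mathcal E_v^{k+}}w_j^k,\tag{5}$$
*for all $k$ and $v\in\mathcal V^k$.*

*Proof.* Start from a static flow that uses at most $(1-\varepsilon)C_e$ on each link. For each $(j,k)\in\mathcal I$, add $\eta$ units of commodity $k$ along $j$ and then along a simple path in $\mathcal E^k$ from $\tau_j$ to $\mathcal D^k$.

Each of these $n$ walks uses a link at most once. So the total flow on $e$ is at most $C_e-\varepsilon\underline C+n\eta=C_e-n\eta$. At least one walk of commodity $k$ starts at each $v\in\mathcal V^k$, so the left side of (5) is at most $W_v^k-\eta$. Finally, $W_v^k\le\Gamma$ gives $\eta\ge\beta W_v^k$. ∎

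Put $R_j^k:=w_j^k/W_{\sigma_j}^k\in[\beta,1]$ and $m_0:=\max\{4/\eta,\ 2/\beta,\ 3\Gamma+1\}$. Call an integer $m\ge m_0$ *good* if
$$R_j^k/2\le h_{p_j^k}(m)\le(1+\beta)R_j^k/2\qquad\text{for all }(j,k)\in\mathcal I.\tag{6}$$

**Lemma 2.** *Every closed subinterval of $[m_0,\infty)$ of length $N:=\prod_{(j,k)\in\mathcal I}(4p_j^k/\beta^2)$ contains a good integer.*

*Proof.* Fix $(j,k)$ and write $p=p_j^k$. The range allowed by (6) lies in $[0,1]$ and has length at least $\beta^2/2$. Let $l$ be the least integer with $p^{-l}\le\beta^2/4$, so that $p^l<4p/\beta^2$. The range contains an interval $[ip^{-l},(i+1)p^{-l})$ with $i$ an integer. The value $h_p(m)$ lies in this interval exactly when $m$ belongs to a certain residue class modulo $p^l$. By the Chinese remainder theorem, these $n$ conditions define one residue class modulo an integer smaller than $N$. ∎

The next lemma is the key step. A link that is about to leave the box lies on the plateau $J_m$, and no link lies above that plateau. Links on lower plateaus may use unsuitable tables. However, their larger weights can only draw flow away from the critical link and speed up its discharge.

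**Lemma 3.** *Let $m$ be good and $s:=2S_m$. Under (2) or (3), also with the disturbances of Theorem 1(iii), the box $\{0\le\rho\le(1-\beta^2)sw\}$ is forward invariant.*

*Proof.* We claim that
$$\rho\le sw\quad\text{and}\quad\rho_j^k\ge(1-\beta^2)sw_j^k\qquad\Longrightarrow\qquad\dot\rho_j^k\le0.\tag{7}$$
Assume the left side. Let $y_e$ be the measured densities, with $y_e=\rho_e$ in the exact case. Since $1/m\le\beta/2$, (6) shows that, for every $(h,k)\in\mathcal I$, the value of $a_h^k$ on $J_m$ lies in $[R_h^k/s,\ (1+\beta)R_h^k/s]$. The value of $b$ on $J_m$ is $1/s$.

*All links.* We have $\rho_e\le s\Gamma$, so $y_e\le3\Gamma S_m+\frac12\le mS_m-1$. Staircases are nonincreasing, so $a_h^k(y_h)\ge R_h^k/s$. Also $1+\rho_e\le1+s(C_e-n\eta)\le sC_e$, because $s\eta\ge1$. Hence, for all nodes and links concerned,
$$A_v^k\ge1/s,\qquad b(y_e)\ge1/s,\qquad C_e/(1+\rho_e)\ge1/s.\tag{8}$$

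*Link $j$.* We have $\rho_j\ge\frac34s\eta$, so
$$y_j\ge\tfrac34\eta S_m-\tfrac12\ge3S_m/m-\tfrac12\ge S_m/m+1 .$$
Thus $y_j$ lies in $J_m$, at distance at least $1$ from both ends. Therefore
$$\psi(y_j)=1,\qquad b(y_j)=1/s,\qquad a_j^k(y_j)\le(1+\beta)R_j^k/s.\tag{9}$$

By (8) and (9), under either policy $u_j^k\ge1/s$ and $\pi_j^k\le(1+\beta)R_j^k$.

Let $v=\sigma_j$ and $e\in\mathcal E_v^{k-}$. Under (2), $u_e^k\pi_j^k\le a_j^k(y_j)$. Under (3), $u_e^k\le b(y_j)=1/s$. In both cases $u_e^k\pi_j^k\le(1+\beta)R_j^k/s$. By (5), the inflow of commodity $k$ into $j$ is at most
$$(1+\beta)R_j^k\Big(\lambda_v^k+\sum_{e\in\mathcal E_v^{k-}}w_e^k\Big)\le(1-\beta^2)R_j^kW_v^k=(1-\beta^2)w_j^k .$$
Its outflow is at least $\rho_j^k/s\ge(1-\beta^2)w_j^k$. This proves (7).

Now let a trajectory start in the box of the lemma. As long as $\rho\le sw$, (7) prevents each coordinate from exceeding $(1-\beta^2)sw_j^k$. By continuity, no coordinate ever reaches $sw_j^k$, and the lemma follows. ∎

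### B. Proof of Theorem 1

By Lemma 2, there are arbitrarily large good integers. Since $w>0$, every initial state lies in one of the boxes of Lemma 3. This proves (i) and (iii).

For (ii), fix a trajectory under (3). It is bounded, so the splits $\pi_j^k$ are bounded below by a positive constant. A pair $(j,k)$ with infinite cumulative inflow has infinite cumulative outflow, since its density is bounded. By induction along paths from the origins, every pair has infinite cumulative inflow and outflow. In particular, each $\rho_j^k$ becomes positive. It stays positive because the speeds are bounded.

*Step 1: each link settles on one plateau.* If $y$ lies in a gap, the outflow of link $e$ is at most $C_e\psi(\rho_e)\le C_e|\rho_e-y|$. By Grönwall's inequality, each of the conditions $\rho_e\ge y$ and $\rho_e>y$ persists once it holds. So $\rho_e$ moves through the gaps and the plateau interiors (relative to $\mathbb R_+$) only in increasing order. Being bounded, it eventually stays in one of these sets. That set is not a gap, where the outflow vanishes.

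From some time on, therefore, all splits and all values of $b$ in (3) are constant. The speed on link $e$ is then a positive function $u_e(\rho_e)$ of its own density.

*Step 2: the flows converge.* The linear equations
$$z_j^k=\pi_j^k\Big(\lambda^k_{\sigma_j}+\sum_{e\in\mathcal E_{\sigma_j}^{k-}}z_e^k\Big)$$
have a unique solution, by Assumption 1 and positivity of the splits. The solution is positive by the hypothesis of (ii).

Adjoin to $\mathcal I$ an element $0$ representing the outside world. For $i,i'\in\mathcal I\cup\{0\}$, let $F_{ii'}$ be the flow from $i$ to $i'$ when the outflows equal $z$. Then $F$ is a circulation, and its support connects every element to $0$. Put $q_e^k:=\rho_e^ku_e(\rho_e)/z_e^k$ and $q_0:=1$. The actual flow from $i$ to $i'$ is $q_iF_{ii'}$.

Choose a point $\bar y_e$ inside the plateau of $e$, and define
$$H(\rho):=\sum_{(e,k)\in\mathcal I}\rho_e^k\Big(\log\frac{\rho_e^k}{z_e^k}-1\Big)+\sum_e\int_{\bar y_e}^{\rho_e}\log u_e(y)\,dy .$$
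This function is bounded along the trajectory, since $\log u_e$ has only logarithmic singularities. Moreover, $\partial H/\partial\rho_e^k=\log q_e^k$. Using $\log a\le2(\sqrt a-1)$,
$$\dot H=\sum_{i,i'}F_{ii'}\,q_i\log\frac{q_{i'}}{q_i}\le\sum_{i,i'}F_{ii'}\Big[q_{i'}-q_i-(\sqrt{q_i}-\sqrt{q_{i'}})^2\Big].$$
The terms $q_{i'}-q_i$ cancel because $F$ is a circulation. So $\sum F_{ii'}(\sqrt{q_i}-\sqrt{q_{i'}})^2$ is integrable in time. It is also uniformly continuous, and so tends to zero by Barbalat's lemma. Hence $q_i\to1$ for all $i$.

*Step 3: the densities converge.* We have $\rho_eu_e(\rho_e)\to\sum_kz_e^k>0$. On the plateau, $y\mapsto yu_e(y)$ consists of finitely many nonconstant rational pieces, so its level sets are finite. The limit points of $\rho_e(t)$ form an interval contained in one level set. Thus $\rho_e(t)$ tends to some $\rho_e^*$ with $u_e(\rho_e^*)>0$, and $\rho_e^k(t)\to z_e^k/u_e(\rho^*_e)$. The limit of a convergent trajectory is an equilibrium. ∎

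**Remark 2.** Boundedness extends to links that share a resource, such as green time at a signal. Let the aggregate outflows $f$ be subject to $Mf\le\mathbf 1$, where $M\ge0$ has no zero column. Replace $C_e/(1+\rho_e)$ in (2) or (3) by the minimum of $1/(1+\sum_hM_{ch}\rho_h)$ over the rows $c$ with $M_{ce}>0$. The constraints then hold at all times. If some static flow satisfies them strictly, so does $w$ for small $\eta$. With $\Gamma:=2\|w\|$, inequalities (8) and (9) hold for all large good $m$, and the proof of Lemma 3 applies.

### C. Proof of Theorem 2

Let $\phi_t^\theta$ be the semiflow of instance $\theta$. It is jointly continuous in time, initial state, and $\theta$, because the vector field is continuous and solutions are unique.

**Lemma 4.** *Let $Q\subseteq P$ be compact. Suppose that every trajectory of every instance in $Q$ visits $\{\|\rho\|<r\}$. Then there are $r',T>0$ such that, for all $\theta\in Q$:*

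*(a) $\|\phi_T^\theta(\rho)\|<r'$ whenever $\|\rho\|\le r'$;*

*(b) $\|\rho\|<r'$ whenever $\phi^\theta_t(\rho)=\rho$ for some $t>0$.*

*Proof.* By continuity and compactness, for each $a$ there is $T(a)>0$ such that all trajectories with $\theta\in Q$ and $\|\rho(0)\|\le a$ visit $\{\|\rho\|<r\}$ by time $T(a)$.

The norm grows at rate at most $K$. So an excursion above $r$ that starts at norm $r$ lasts at most $1+T(r+K)$. After its first visit, a trajectory therefore stays strictly below $r':=r+K(2+T(r+K))$. This gives (b), and (a) with $T=T(r')$. ∎

We construct an adversary that closes an exit on which the current table relies. We then show that the network and the adversary have a common equilibrium.

*The adversary.* Since $\Pi$ is locally Lipschitz and $\nu<\dim P$, its image has measure zero in $P$. Choose $\gamma\in P$ outside the image, with all entries larger than $1/(2d)$. For $\pi=\Pi(y(\rho,\theta))$, put
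$$g:=\max_{j,k}\frac{\pi_j^k-\gamma_j^k}{\gamma_j^k},\qquad \xi(\rho,\theta):=\gamma-\frac{\pi-\gamma}{g}.$$
Here $g>0$, since $\pi$ and $\gamma$ are distinct elements of $P$. The map $\xi$ is continuous and takes values in $P$. At a pair $(j,k)$ attaining the maximum, $\xi_j^k=0$ and $\pi_j^k>1/(2d)$.

It follows that
$$\text{no equilibrium }\rho\text{ of an instance }\theta\text{ satisfies }\theta=\xi(\rho,\theta).\tag{10}$$
Indeed, at such an equilibrium, exit $(j,k)$ would carry the flow $\pi_j^k>1/(2d)$. By (4), its capacity would be $1/(2d)$.

*Proof of (i).* Suppose that (i) fails for some $r$. Take $r'$ and $T$ from Lemma 4 with $Q=P$. Let $Y:=\mathbb R_+^n\times P$ and $X:=\{(\rho,\theta)\in Y:\|\rho\|\le r'\}$. Fix $t\in(0,T]$, and define a homotopy $G_\alpha:X\to Y$ by
$$G_\alpha(\rho,\theta):=\begin{cases}\big(\alpha\,\phi_T^\theta(\rho),\ (1-\alpha)\gamma+\alpha\,\xi(\rho,\theta)\big),&0\le\alpha\le1,\\[3pt] \big(\phi^\theta_{T+(\alpha-1)(t-T)}(\rho),\ \xi(\rho,\theta)\big),&1\le\alpha\le2.\end{cases}$$
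Let $Z$ be the compact set of points fixed by some $G_\alpha$. It contains no point with $\|\rho\|=r'$, by (a) for $\alpha\le1$ and by (b) for $\alpha\ge1$.

Choose a continuous $\chi:Y\to[0,2]$ that equals $2$ on $Z$ and $0$ where $\|\rho\|\ge r'$. Map $z\in X$ to $G_{\chi(z)}(z)$, and map the rest of $Y$ to $(0,\gamma)$. Since $G_0\equiv(0,\gamma)$, this is a continuous self-map of $Y$ with bounded image. By Brouwer's theorem it has a fixed point. That point lies in $X$, hence in $Z$, and hence is fixed by $G_2$.

So for each $t\in(0,T]$ there is $(\rho_t,\theta_t)\in X$ with
$$\phi_t^{\theta_t}(\rho_t)=\rho_t,\qquad\theta_t=\xi(\rho_t,\theta_t).$$
The vector field has zero average along this periodic orbit. Let $t\to0$ along a sequence on which $(\rho_t,\theta_t)$ converges. The limit $(\rho,\theta)$ is an equilibrium with $\theta=\xi(\rho,\theta)$, contradicting (10).

*Proof of (ii).* Suppose that every instance has a globally attractive equilibrium $\rho^*(\theta)$. Apply Lemma 4 with $Q=\{\theta_0\}$. By continuity and compactness, property (a) holds with the same $r'$ and $T$ for all $\theta$ near $\theta_0$. For these $\theta$, the point $\rho^*(\theta)=\lim_i\phi_{iT}^\theta(0)$ has norm at most $r'$.

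Thus $\rho^*$ is locally bounded, and so bounded on $P$. All trajectories of all instances then visit a common ball, contradicting (i). ∎

### D. Proof of Theorem 3

(i) We have $1/\eta\le2\Theta^3$ and $1/\beta\le2\Theta^4$. Hence $m_0\le4\Theta^4$ and $N\le(16\Theta^9)^n\le\Theta^{13n}$. By Lemma 2, there is a good $m\le\bar m:=\Theta^{14n}$. By Lemma 3,
$$\|\rho(t)\|\le2\Gamma(m!)^3\le\bar m^{3\bar m+1}\le\exp(\bar m^2).$$

For (ii) and (iii), fix $\omega$ and a trajectory whose aggregate densities stay at most $B$. Mass of commodity $k$ sent to branch $3-\omega_k$ is either stored on one of two links or discharged at rate at most $1/(4K)$. Therefore
$$\int_0^T\sum_k(1-\pi_{\omega_k}^k)\,dt\le T/4+2KB .$$
Taking $T$ large, we find a time at which $\pi_{\omega_k}^k>2/3$ for all $k$. The tables obtained in this way for two different $\omega$ differ by more than $1/3$ in some entry. So the origin must make $2^K$ different observations.

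(iii) These observations are points of $[0,B]^2$ at mutual distance more than $1/(3L)$. Hence $(3LB+1)^2\ge2^K$.

(ii) Let the sensors sample every $\delta\varepsilon/(4K)$ time units. They round down to the grid $\{(1+\delta/2)^i-1:i\ge0\}$ and hold the value until the next sample. The closed loop is well defined, since the table is constant between samples.

The rounding error is at most $\frac\delta2(1+\rho_j)$ at the sampling time. Between samples, a branch density changes by at most $\delta/4$. The total error is thus at most $\frac\delta2(1+\rho_j)+\frac{\delta^2}8+\frac\delta4\le\delta(1+\rho_j)$, so these are $\delta$-measurements. Counting the grid points in $[0,B]^2$ gives
$$\Big(1+\frac{\log(1+B)}{\log(1+\delta/2)}\Big)^2\ge2^K .\qquad∎$$

### E. Proof of Theorem 4

Choose $\omega$ uniformly at random, and put $\zeta_k:=3-2\omega_k\in\{\pm1\}$. The flow sent towards the wide exits is
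$$\sum_k\pi_{\omega_k}^k=\frac K2+\sum_k\zeta_k\Big(\pi_1^k-\frac12\Big).$$
For $M\ge0$, define
$$g_\omega(M):=\max_{0\le z\le M}\Big|\sum_k\zeta_k\big(\pi_1^k(z,M-z)-\tfrac12\big)\Big| ,$$
where the arguments of $\pi_1^k$ are the two branch densities.

We first show that $\mathbb E\,g_\omega(M)\le3\sqrt K$. Write $\pi_1^k-\frac12=\int_0^1(\mathbf 1\{\pi_1^k>\alpha\}-\frac12)\,d\alpha$. By monotonicity, $\pi_1^k(z,M-z)$ is nonincreasing in $z$. For fixed $\alpha$, the sets $\{k:\pi_1^k(z,M-z)>\alpha\}$ are therefore nested. So they are initial segments of one ordering of the commodities, which does not depend on $\omega$.

Let $Z_l$ be the partial sums of the $\zeta_k$ in that ordering. For every $z$,
$$\Big|\sum_k\zeta_k\big(\mathbf 1\{\pi_1^k>\alpha\}-\tfrac12\big)\Big|\le\tfrac32\max_l|Z_l| .$$
Doob's inequality gives $\mathbb E\max_l|Z_l|\le2\sqrt K$. Integrating over $\alpha$ proves the bound.

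By Fatou's lemma, $\bar g_\omega:=\liminf_{a\to\infty}\frac1a\int_0^ag_\omega(M)\,dM$ also has mean at most $3\sqrt K$. The inequalities of Markov and Chebyshev give
$$\mathbb P(\bar g_\omega>\varepsilon^2K)\le\frac3{\varepsilon^2\sqrt K}<\frac34,\qquad\mathbb P\Big(\Big|\sum_k\zeta_k\Big|>\varepsilon K\Big)\le\frac1{\varepsilon^2K}<\frac14 .$$
Fix an $\omega$ for which neither event occurs.

Each branch then leads to between $(1-\varepsilon)K/2$ and $(1+\varepsilon)K/2$ wide exits. So the load is at most $(1+\varepsilon)/(1-\varepsilon)$, and a total flow of $(1-\varepsilon)K$ can be carried. The load exceeds $1$ because the branches have total capacity less than $K$.

Along the trajectory from the empty state, the sum $M(t)$ of the two branch densities satisfies $\varepsilon K\le\dot M\le K$. The mass delivered by time $T$ is therefore at most
$$\varepsilon KT+\int_0^T\Big(\frac K2+g_\omega(M(t))\Big)dt\le\Big(\frac12+\varepsilon\Big)KT+\frac1{\varepsilon K}\int_0^{KT}g_\omega(M)\,dM .$$
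Hence the throughput is at most $(\frac12+\varepsilon)K+\bar g_\omega/\varepsilon\le(\frac12+2\varepsilon)K$. ∎

## VI. Conclusion

Local aggregate densities suffice for throughput-optimal multi-commodity routing, and the policy can be chosen monotone. They do not suffice for global stability or, in the worst case, for buffers of moderate size. Under monotone policies, they do not suffice for optimal throughput in overload either. Guarantees of those kinds require a richer architecture, such as per-commodity measurements, controller memory, or explicit messages.

Three questions remain open. With exact measurements and a bounded Lipschitz constant, our buffer bounds leave a gap between one and two exponentials. We do not know whether a monotone policy can make every trajectory converge. We also do not know whether a non-monotone policy can attain the maximum throughput in overload.
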